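# Quantile treatment effects under arbitrary overlap: functional limits, optimal rates and exact confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avella Medina, Davis and Samorodnitsky found the finite-dimensional limits of the truncated inverse probability weighted (IPW) quantile estimator, for a known propensity score with a regularly varying tail. We prove a functional limit theorem for every distribution of the propensity score, and we allow estimated scores. We show that the rate is optimal and remove the truncation bias. We also construct a full-sample bootstrap that gives asymptotically exact simultaneous confidence bands, although the weights may have infinite variance.

## 1. Introduction

### Known results

Let $e$ be the propensity score, $q$ the quantile function of a potential outcome, and $\hat q$ its IPW estimator with scores truncated at $b_n$. Under strict overlap, see Firpo [F] for pointwise theory and Donald and Hsu [DH] for uniform theory.

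Without strict overlap, the best limit theorem we know is Theorem 3.1 of Avella Medina, Davis and Samorodnitsky [ADS]. It assumes that:

- $e$ is known, and $P(e\le z)$ is regularly varying at $0$ with index $\gamma-1>0$;
- the outcome has a positive density at each quantile (continuous there, as their proof uses);
- its law given $e=z$ converges to a law $G_0$ on $\mathbb R$ as $z\to0$, and satisfies a uniform small-ball condition at each quantile;
- $h_nb_n\to\vartheta<\infty$, where $nP(e\le 1/h_n)\sim h_n$.

For $\gamma<2$, the finite-dimensional distributions of $(n/h_n)(\hat q-q)$ then have an infinitely divisible limit, which is generally biased. If $E[1/e]<\infty$, the limit is Gaussian at rate $\sqrt n$. That paper proposes a bias correction without proof and leaves bootstrap consistency open.

More is known for means. Ma and Wang [MW] and Heiler and Kazak [HK] treat estimated scores and justify subsampling-type inference under regular variation. Dorn [D] obtains Gaussian inference under rate conditions on nuisance estimates, including an outcome regression. Orihara, Komukai and Li [OKL] obtain it under a polynomial extrapolation condition. Minimax bounds for means appear in [MZJW, MDWB]. For weighted distribution functions, Wan, Li and Wu [WLW] give conservative concentration bounds with known scores.

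### What is new

1. **A functional limit without regular variation (Theorem 1).** The law of $e$ is arbitrary, and all subsequential limits are identified. The condition on the outcome is weakened, and the scores and truncation level may be estimated. Convergence holds in Skorokhod's $M_1$ topology and in general fails in $J_1$. In the stable case, our outcome condition is necessary.
2. **Optimality (Theorem 2).** The rate is minimax for every law of $e$. Under the hypotheses of [ADS], no estimator has error $o_P(h_n/n)$ at every fixed distribution.
3. **A better estimator (Theorem 3).** An explicit correction removes the asymptotic bias without increasing the variance. It needs no additional smoothness.
4. **Exact simultaneous bands (Theorem 4).** They require no tail index, subsample size or outcome model. To our knowledge, these are the first asymptotically exact bands for quantile treatment effects with infinite-variance weights.

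We do not treat intermediate quantiles or the heavy-truncation regime $\vartheta=\infty$.

## 2. Results

### Setting

The vectors $(X_i,D_i,Y_i(0),Y_i(1))$ are i.i.d., and we observe $(X_i,D_i,Y_i(D_i))$. Let $e=P(D=1\mid X)\in(0,1)$. Assume that $D$ is independent of $(Y(0),Y(1))$ given $e$, and that both outcomes have continuous distribution functions.

We write everything for the treated arm. Thus $Y=Y(1)$ has distribution function $F$ and quantile function $q$, and $U=F(Y)$ is uniform. For the control arm, replace $(D,e,\hat e,Y(1))$ by $(1-D,1-e,1-\hat e,Y(0))$. When both arms occur, we add a subscript $j\in\{0,1\}$.

Let $\hat e_i\in(0,1)$ and $b\ge0$ be possibly data-dependent. Put
$$\hat W_i=\frac{D_i}{\hat e_i\vee b},\qquad \bar W=\frac1n\sum_i\hat W_i,\qquad \hat F(y)=\frac{\sum_i\hat W_i1\{Y_i\le y\}}{\sum_i \hat W_i}.$$
If no unit is treated, let $\hat F$ be any distribution function. The estimator $\hat q(\tau)=\inf\{y:\hat F(y)\ge\tau\}$ is the leftmost minimizer of the weighted check loss, as in [ADS]. Write $\delta=q_1-q_0$ and $\hat\delta=\hat q_1-\hat q_0$.

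**The scale.** Define
$$\Lambda(z)=E[1\wedge (z/e)]=z\int_0^{1/z}P(1/e>w)\,dw .$$
This function is continuous and nondecreasing, with $\Lambda(0+)=0$. It satisfies $\Lambda(\lambda z)\le(\lambda\vee1)\Lambda(z)$, and $\Lambda(z)\ge z$ on $(0,1]$. For real $m\ge1$, define $z_m\in(0,1]$ and $r_m$ by
$$m z_m\Lambda(z_m)=1,\qquad r_m=\Lambda(z_m)=\frac1{mz_m}.$$
Then $z_n\to0$, $r_n\to0$, and
$$1\le nr_n^2=E[1/(e\vee z_n)]\uparrow E[1/e].\tag{1}$$
For two arms put $R_n=r_{n,0}\vee r_{n,1}$.

This normalization is a version of Klass's $K$-function [Kl]. Up to scaling, $\Lambda$ is the integrated coverage profile that Block and Shetty [BS] use to bound importance sampling errors.

**Assumptions.** Fix an open interval $I\subset(0,1)$. Throughout, $T\subset I$ is a compact interval, and $\|\cdot\|_T$ is the supremum norm on it.

- **(Q)** $q$ is continuously differentiable on $I$, with $q'>0$.
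- **(G)** There is a continuous function $G$ on $I$ such that, for $t\in I$,
$$G_z(t):=\frac{E[(1\wedge z/e)1\{U\le t\}]}{\Lambda(z)}\to G(t)\qquad(z\downarrow0).$$
- **(B)** $b/z_n\to\theta\in[0,\infty)$ in probability.
- **(E)** $\Delta_n:=n^{-1}\sum_i(1+D_i/e_i)\,|e_i/\hat e_i-1|=o_P(r_n)$.

If $E[1/e]<\infty$, then (G) holds automatically, by dominated convergence, with
$$G(t)=E[e^{-1}1\{U\le t\}]/E[e^{-1}].\tag{2}$$
If $E[1/e]=\infty$, it suffices that $P(U\le t\mid e=z)\to G(t)$ with $G$ continuous. Indeed, the event $\{e>\eta\}$ contributes at most $z/(\eta\Lambda(z))\to0$ to $G_z$. The outcome may escape to infinity. For example, if $e$ is logistic and increasing in a scalar $X$, and $Y=X+$ independent noise, then $G\equiv1$. This model is excluded in [ADS].

Condition (E) is trivial for known scores. In a logistic model,
$$e/\hat e-1=(1-e)\{\exp(-X^\top(\hat\beta-\beta))-1\}.$$
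Suppose $E|X|^2<\infty$ and $\hat\beta-\beta=O_P(n^{-1/2})$. Then $\max_i|X_i||\hat\beta-\beta|=o_P(1)$, so $\Delta_n=O_P(n^{-1/2})$ in both arms. By (1), (E) holds whenever $E[1/e]=\infty$.

**The limit process.** Define probability measures on the compact space $[0,\infty]$ by
$$\rho_n(B)=r_n^{-1}E[(1\wedge z_n/e)1\{e/z_n\in B\}].$$
Every subsequence of $(\rho_n)$ has a weakly convergent subsequence. Put
$$\kappa_{s,\theta}(x)=(x\vee1)\Big\{x\Big(\exp\frac{\mathrm is}{x\vee\theta}-1\Big)-\mathrm is\Big\},\qquad \kappa_{s,\theta}(0)=-\mathrm is,\quad \kappa_{s,\theta}(\infty)=-\frac{s^2}2 .$$
This function is jointly continuous in $(s,\theta,x)\in\mathbb R\times[0,\infty)\times[0,\infty]$. For a probability measure $\rho$ on $[0,\infty]$, let $L$ be the Lévy process with
$$E\exp(\mathrm isL(t))=\exp\Big(t\int\kappa_{s,\theta}\,d\rho\Big).$$
Its Gaussian variance is $\rho(\{\infty\})$. Its Lévy measure is the image of $x(x\vee1)\rho(dx)$, restricted to $(0,\infty)$, under $x\mapsto1/(x\vee\theta)$. In particular, $L$ has only upward jumps and $E|L(1)|<\infty$.

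### The functional limit theorem

In statements about the Skorokhod space $D(T)$, we use right-continuous versions.

**Theorem 1.**

(a) Assume (Q), (G), (B) and (E). Along any subsequence on which $\rho_n\Rightarrow\rho$,
$$\frac{\hat q-q}{r_n}\Rightarrow Q,\qquad Q(\tau)=q'(\tau)\{\tau L(1)-L(G(\tau))\},$$
in $(D(T),M_1)$ and in finite-dimensional distributions. If the hypotheses hold in both arms, convergence is joint and the two limits are independent.

(b) Assume (Q), (G), (B) and $\Delta_{n,j}=o_P(R_n)$ in both arms. Along any subsequence on which $\rho_{n,j}\Rightarrow\rho_j$ and $r_{n,j}/R_n\to c_j$,
$$(\hat\delta-\delta)/R_n\Rightarrow c_1Q_1-c_0Q_0\quad\text{in }(D(T),M_1),$$
with $Q_0$ and $Q_1$ independent.

**Corollary.** If $E[1/e]<\infty$, or if $P(e\le z)$ is regularly varying with index $\gamma-1\ge0$, part (a) holds along the full sequence. In particular, under the hypotheses of [ADS, Theorem 3.1], its conclusion holds in $(D(T),M_1)$ for every compact interval $T\subset(0,1)$.

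Regular variation fails in simple models. Take $e=1/(1+\exp X)$ with a geometric covariate, $P(X\ge k)=p^k$. Then $P(e\le z)\asymp z^{\log(1/p)}$, but this function jumps by the factor $1/p$ infinitely often.

**Proposition (sharpness).**

(a) In Theorem 1(a), convergence fails in $J_1$ if $\rho((0,\infty))>0$ and $G$ is not constant on $T$.

(b) Assume (Q), known scores, $b=0$, and regular variation with $1<\gamma<2$. Suppose $(\hat q-q)/r_n$ converges in $M_1$ on every $T$ to a process on $I$ without fixed discontinuities. Then (G) holds.

### The optimal rate

Theorems 2(c) and 4(b) use one further condition.

- **(P)** $\liminf_{z\downarrow0}\Lambda(\lambda z)/\Lambda(z)>1$ for some $\lambda>1$.

By the integral formula for $\Lambda$, this holds if $E[1/e]<\infty$. It also holds if, for some $\gamma>1$, the function $P(e\le z)$ is regularly varying with index $\gamma-1$, or is merely of order $z^{\gamma-1}$. Iterating (P) gives
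$$\lim_{\lambda\to\infty}\liminf_{z\downarrow0}\Lambda(\lambda z)/\Lambda(z)=\infty.\tag{3}$$

Fix any law of $(X,D)$. Let $\mathcal V$ be the set of continuous functions $v:[0,1]\to[-\frac12,\frac12]$. Under $P_v$, let $D,Y(0),Y(1)$ be independent given $X$, with $Y(0)$ uniform and $Y(1)$ having density $1+v(e)(1-2y)$ on $[0,1]$. These laws satisfy (Q), (G) and the outcome conditions of [ADS].

**Theorem 2.** Let the scores be known, and fix $\tau\in(0,1)$.

(a) For $1\le\ell\le n$ and $b=z_{n/\ell}$,
$$P(\|\hat F-F\|_\infty>Cr_{n/\ell})\le\exp(-\ell),$$
where $C$ is universal. Outside this event, $q(t-Cr_{n/\ell})\le\hat q(t)\le q(t+Cr_{n/\ell})$ for all $t$ for which the arguments lie in $(0,1)$.

(b) For $2\le\ell\le n$ and every estimator $\tilde q$, some $v\in\mathcal V$ satisfies
$$P_v\big(|\tilde q-q_v(\tau)|\ge\tau(1-\tau)r_{n/\ell}/16\big)>\exp(-\ell).$$

(c) Assume (P). For every sequence of estimators $\tilde q_n$ and every $K>0$, some fixed $v\in\mathcal V$ satisfies
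$$\limsup_nP_v(|\tilde q_n-q_v(\tau)|>Kr_n)>0.$$

Parts (a) and (b) are counterparts for quantiles of bounds in [MZJW, BS]. Part (c) adapts the classical contiguity argument against superefficiency.

### Removing the bias

In each arm, let $\hat\Lambda(z)=n^{-1}\sum_i(1\wedge z/\hat e_i)$, summing over all units. Solve $n\hat z\hat\Lambda(\hat z)=1$ and set $\hat r=1/(n\hat z)$. Put $\hat R=\hat r_0\vee\hat r_1$ and $d=\hat R^{1/2}$. In one-arm statements, read $\hat R=\hat r$ and $R_n=r_n$.

Let $\hat\varepsilon$ be the smallest solution of $\hat\Lambda(\hat\varepsilon)=d$, and let $\omega_i=1\wedge\hat\varepsilon/\hat e_i$. Define
$$\hat G(t)=\frac{\sum_i\hat W_i\omega_i1\{\hat F(Y_i)\le t\}}{\sum_i\hat W_i\omega_i},\qquad \hat s(\tau)=\frac{\hat q((\tau+d)\wedge1)-\hat q(\tau)}{d},$$
$$\hat q^{\,c}(\tau)=\hat q(\tau)-\hat s(\tau)\,(\tau-\hat G(\tau))\,(\bar W-1).$$
Using $\bar W-1$ as a control variate is classical when variances are finite; see Khan and Ugander [KU]. Here it also cancels the truncation bias.

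**Theorem 3.** In Theorem 1(a), suppose also that $E[1/e]=\infty$. Then, in $(D(T),M_1)$,
$$(\hat q^{\,c}-q)/r_n\Rightarrow Q^c,\qquad Q^c(\tau)=q'(\tau)\{G(\tau)L(1)-L(G(\tau))\}.$$
The limit has mean zero. If $\theta>0$, then at each $\tau$
$$E(Q^c)^2=q'^2G(1-G)\operatorname{Var}L(1),\qquad EQ^2=E(Q^c)^2+q'^2(\tau-G)^2E[L(1)^2].$$

On the scale $h_n/n$ of [ADS], with $1<\gamma<2$, formula (9) below gives
$$\operatorname{Var}L(1)=\frac{2(\gamma-1)}{\gamma(2-\gamma)}\vartheta^{\gamma-2},\qquad EL(1)=-\frac{\vartheta^{\gamma-1}}\gamma .$$
So when $G(\tau)\ne\tau$, the second moment of their limit is bounded away from zero over all $\vartheta$. That of the corrected limit tends to zero as $\vartheta\to\infty$. This comparison is at a fixed distribution, so it is consistent with Theorem 2.

### Simultaneous bands

The ordinary bootstrap fails under infinite variance [A]. Only $O_P(1)$ treated units have scores of order $z_n$, so their weights cannot reveal the Lévy measure. The scores of the untreated units do reveal it, and our bootstrap uses them.

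Independently for each arm and each of the $n$ units, draw $N_i\sim\mathrm{Poisson}(\hat e_i)$ and i.i.d. marks $U^*_{ik}\sim\hat G$. Put
$$S^*(\tau)=\frac1n\sum_{i=1}^n\sum_{k=1}^{N_i}\frac{\tau-1\{U^*_{ik}\le\tau\}}{\hat e_i\vee b}-(\tau-\hat G(\tau)),\qquad B^*=\hat s_1S_1^*-\hat s_0S_0^* .$$
For $\alpha\in(0,1)$, let $\hat c$ be the $(1-\alpha)$-quantile of $\|B^*\|_T$ given the data.

**Theorem 4.** Assume (Q), (G), (B) and $\Delta_{n,j}=o_P(R_n)$ in both arms.

(a) Along every subsequence in Theorem 1(b), the conditional law of $B^*/R_n$ converges weakly in $(D(T),M_1)$, in probability, to the law of $c_1Q_1-c_0Q_0$. In particular, $\hat c=O_P(R_n)$.

(b) If (P) holds in both arms, then along the full sequence
$$P\big(|\hat\delta(\tau)-\delta(\tau)|\le\hat c\ \text{ for all }\tau\in T\big)\to1-\alpha .$$

(c) Without (P), the band of half-width $\hat c+\eta\hat R$ has asymptotic coverage at least $1-\alpha$, for every $\eta>0$.

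Part (b) holds even if $\hat\delta$ has no limit law.

## 3. Tools

We use the following standard results.

**Maximal inequality** [VW, Theorems 2.6.7 and 2.14.1]. For any function $g$ of one observation,
$$E\sup_{a,t}\Big|\sum_{i\le m}\big(g_i1\{e_i\le a,U_i\le t\}-E[g1\{e\le a,U\le t\}]\big)\Big|\le C\sqrt{mEg^2}.\tag{4}$$

**The $M_1$ topology** [W, Chapters 12–13]. The completed graph of a function is its graph with the jumps filled in. Convergence in $M_1$ means that the completed graphs have continuous, order-preserving parametrizations that converge uniformly. It has these properties.

- It follows from $J_1$ convergence.
- It implies convergence of supremum norms, and local uniform convergence at continuity points of the limit.
- Addition is continuous at pairs with no common jump.
- Convergence is preserved on adding, or multiplying by, functions that converge uniformly to a continuous function.

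Our limits have no fixed discontinuities, and we always prove convergence on intervals larger than $T$. Hence the choice of left- or right-continuous versions affects neither finite-dimensional limits nor limits of suprema.

**Lemma 1.** For every integer $m\ge0$,
$$z_nE\sup_{a,t}\Big|\sum_{i\le m}\Big(\frac{D_i}{e_i}1\{e_i\le a,U_i\le t\}-P(e\le a,U\le t)\Big)\Big|\le C\Big(\frac mn+\sqrt{\frac mn}\Big).$$

*Proof.* The summands are centered because $E[D\mid e,U]=e$. Split them according to whether $e_i\le z_n$. The first part contributes at most $2mP(e\le z_n)\le2mr_n$ to the expected supremum. For the second, use (4) with $g=(D/e)1\{e>z_n\}$, for which $Eg^2\le r_n/z_n$. Finally, use $z_nr_n=1/n$. ∎

Let $\hat H$ be the $\hat W$-weighted empirical distribution function of the $U_i$. Almost surely, $\hat F=\hat H\circ F$ and $\hat q=q\circ\hat H^{-1}$. Let $\tilde H=\bar W\hat H$. Since $\|\hat H-\tilde H\|_\infty\le|\tilde H(1)-1|$, we have
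$$\|\hat F-F\|_\infty\le\|\hat H-\mathrm{id}\|_\infty\le2\|\tilde H-\mathrm{id}\|_\infty.\tag{5}$$
Also, $\|\hat F-F\|_\infty\le\eta$ implies $q(t-\eta)\le\hat q(t)\le q(t+\eta)$.

**Lemma 2.** Assume (B), and put $W_i=D_i/(e_i\vee\theta z_n)$. Then
$$n^{-1}\sum_i|\hat W_i-W_i|\le\Delta_n+o_P(r_n).$$
Moreover, $n^{-1}\sum_i|\hat W_i-D_i/e_i|$, $|\bar W-1|$ and $\|\hat F-F\|_\infty$ are $O_P(r_n+\Delta_n)$. So is $\|\hat q-q\|_T$, if (Q) holds and $\Delta_n=o_P(1)$.

*Proof.* We have $|1/(\hat e\vee b)-1/(e\vee b)|\le|1/\hat e-1/e|$. Thus replacing $\hat e$ by $e$ costs at most $\Delta_n$.

Suppose $\theta>0$, and take $0<a<\theta<a'$. With probability tending to one, $az_n\le b\le a'z_n$. Also
$$E\Big[\frac D{e\vee az_n}-\frac D{e\vee a'z_n}\Big]\le\Big(1-\frac a{a'}\Big)P(e\le a'z_n)\le\Big(1-\frac a{a'}\Big)(a'\vee1)r_n .$$
Apply Markov's inequality and let $a,a'\to\theta$.

Suppose $\theta=0$. For $\eta<1$, the probability that some treated unit has $e_i\le\eta z_n$ is at most $n\eta z_nP(e\le z_n)\le\eta$. So truncation of the true scores is inactive with probability tending to one.

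The remaining claims follow from $E[D/e-W]\le\Lambda(\theta z_n)=O(r_n)$, Lemma 1 and (5). ∎

For $\lambda>0$, let $\phi_\lambda(x)=(x\wedge\lambda)/(x\wedge1)$, with $\phi_\lambda(0)=1$ and $\phi_\lambda(\infty)=\lambda$. Then
$$\int\phi_\lambda\,d\rho_n=\Lambda(\lambda z_n)/\Lambda(z_n).\tag{6}$$
The $\phi_\lambda$ with rational $\lambda$ span a dense subspace of $C[0,\infty]$. To see this, note that their span contains $f(x)/(x\wedge1)$ for every continuous piecewise linear $f$ with rational knots and compact support in $(0,\infty)$. In addition, $\phi_1$ and $\phi_2$ have linearly independent boundary values. Since $\phi_1\equiv1$, these functions determine weak convergence of finite measures on $[0,\infty]$.

**Lemma 3.** Let $A_n$ be càdlàg processes on $[0,1]$ with independent increments and $A_n(0)=0$. Suppose
$$E\exp(\mathrm isA_n(t))=\exp\int\kappa_{s,\theta_n}\,d\pi_n^t,$$
where $\theta_n\to\theta$ and the $\pi_n^t$ are finite measures on $[0,\infty]$, increasing in $t$. Let $G$ be continuous on $I$, and set $G(1)=1$. Suppose
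$$\int\phi_\lambda\,d\pi_n^t\to G(t)\int\phi_\lambda\,d\rho\qquad\text{for rational }\lambda>0\text{ and }t\in I\cup\{1\}.$$
Then $(A_n(1),A_n|_T)\Rightarrow(L(1),L\circ G)$ in $\mathbb R\times(D(T),J_1)$.

*Proof.* By the preceding paragraph, $\pi_n^t\Rightarrow G(t)\rho$. Also $\kappa_{s,\theta_n}\to\kappa_{s,\theta}$ uniformly. So the characteristic functions of the increments converge, which gives finite-dimensional convergence.

The total mass $g_n(t)$ of $\pi_n^t$ is monotone in $t$, so $g_n\to G$ uniformly on $T$. For $t<t'$,
$$|E\exp\{\mathrm is(A_n(t')-A_n(t))\}-1|\le\|\kappa_{s,\theta_n}\|_\infty\,(g_n(t')-g_n(t)).$$
Thus increments over subintervals of $T$ of vanishing length tend to zero in probability, uniformly in their position. Since the increments are independent, the same holds for intervals starting at stopping times. This is Aldous's tightness criterion [Ka, Theorems 16.10–16.11]. ∎

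The next lemma is a local form of the inversion principle in [W, Section 13.7].

**Lemma 4.** Assume (Q). For distribution functions $H_n$ on $[0,1]$, put
$$x_n=(\mathrm{id}-H_n)/r_n,\qquad y_n=(q\circ H_n^{-1}-q)/r_n .$$
Let $T=[a_0,a_1]$ lie in the interior of a compact interval $T'\subset I$. Let $x\in D(T')$ be continuous at $a_0$ and $a_1$. In the $M_1$ topology, $x_n\to x$ on $T'$ implies $y_n\to q'x$ on $T$. Conversely, $y_n\to q'x$ on $T'$ implies $x_n\to x$ on $T$.

*Proof.* Choose parametrizations $(t_n,u_n)$ and $(t,u)$ of the completed graphs of $x_n$ and $x$ with $(t_n,u_n)\to(t,u)$ uniformly. Put
$$\tau_n=t_n-r_nu_n,\qquad w_n=\{q(t_n)-q(\tau_n)\}/r_n .$$
The curve $(t_n,\tau_n)$ traces, in order, an arc of the completed graph of $H_n$. Therefore $(\tau_n,t_n)$ does so for $H_n^{-1}$, and $(\tau_n,w_n)$ does so for $y_n$. By the mean value theorem, $(\tau_n,w_n)\to(t,q'(t)u)$ uniformly. The limit parametrizes the completed graph of $q'x$.

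It remains to restrict to $T$. For $k=0,1$ and large $n$, let $v_{k,n}$ be a parameter at which the $n$th curve passes through $(a_k,y_n(a_k))$. Let $v_k$ be the corresponding parameter for the limit. Then $t(v_{k,n})\to a_k$. Since $x$ is continuous at $a_k$, the limit curve moves by $o(1)$ between $v_k$ and $v_{k,n}$. Hold the curves constant outside $[v_{0,n},v_{1,n}]$ and $[v_0,v_1]$ respectively. This gives uniformly convergent parametrizations over $T$.

For the converse, start from $(\tau_n,w_n)$, put $t_n=F(q(\tau_n)+r_nw_n)$ and $u_n=(t_n-\tau_n)/r_n$, and argue in the same way. ∎

## 4. Proof of Theorem 1 and its complements

### Proof of Theorem 1

*Step 1: linearization and Poissonization.* Extend the sample to an infinite i.i.d. sequence, and put
$$Z_{n,m}(t)=z_n\sum_{i\le m}W_i(t-1\{U_i\le t\}).$$
Lemma 1 and the bound $E[D/e-W]\le(\theta\vee1)r_n$ give
$$E\|Z_{n,m}\|_\infty\le C_\theta\big(m/n+\sqrt{m/n}\big).$$
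Let $N\sim\mathrm{Poisson}(n)$ be independent of the sequence. Apply this bound to the $|N-n|$ terms of $Z_{n,N}-Z_{n,n}$. Since $E|N-n|\le\sqrt n$, we obtain $E\|Z_{n,N}-Z_{n,n}\|_\infty=O(n^{-1/4})$.

We have the identity
$$\frac{t-\hat H(t)}{r_n}=\frac{z_n}{\bar W}\sum_{i\le n}\hat W_i(t-1\{U_i\le t\}).$$
By Lemma 2 and (E), it follows that, uniformly in $t$,
$$\frac{t-\hat H(t)}{r_n}=Z_{n,N}(t)+o_P(1)=tA_n(1)-A_n(t)+o_P(1),\tag{7}$$
where
$$A_n(t)=z_n\sum_{i\le N}W_i1\{U_i\le t\}-t/r_n .$$

*Step 2: the limit.* The first $N$ observations form a Poisson point process, so $A_n$ has independent increments. Put
$$\pi_n^t(B)=r_n^{-1}E[(1\wedge z_n/e)1\{e/z_n\in B,\ U\le t\}].$$
Write $x=e/z_n$. The compound Poisson formula and $nz_n=1/r_n$ give
$$\log E\exp(\mathrm isA_n(t))=\frac1{r_n}E\Big[\Big\{x\Big(\exp\frac{\mathrm is}{x\vee\theta}-1\Big)-\mathrm is\Big\}1\{U\le t\}\Big]=\int\kappa_{s,\theta}\,d\pi_n^t .$$
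By the definitions,
$$\int\phi_\lambda\,d\pi_n^t=G_{\lambda z_n}(t)\int\phi_\lambda\,d\rho_n.\tag{8}$$
So (G) verifies the hypothesis of Lemma 3. Hence the left side of (7) converges to $tL(1)-L(G(t))$ on every compact interval in $I$. This limit has no fixed discontinuities. Lemma 4 and the extended continuous mapping theorem give the convergence in (a), jointly with $A_n(1)\Rightarrow L(1)$.

*Step 3: two arms.* Use the same $N$ in both arms. The processes $A_{n,1}$ and $A_{n,0}$ depend on the restrictions of the Poisson process to the disjoint sets $\{D=1\}$ and $\{D=0\}$. They are therefore independent for every $n$. This completes (a).

In (b), an arm with $c_j>0$ satisfies (E). An arm with $c_j=0$ contributes $o_P(R_n)$ uniformly, by Lemma 2. Independent processes without fixed discontinuities almost surely have no common jump. So subtraction is almost surely continuous at the limit. ∎

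### Proof of the Corollary

If $E[1/e]<\infty$ or $\gamma\ge2$, then $\Lambda(z)/z$ is slowly varying. By (6), $\rho_n$ converges to the point mass at $\infty$, and $L$ is a Brownian motion. When $E[1/e]<\infty$, (1) and (2) show that the limit of $\sqrt n(\hat q-q)/q'$ has covariance
$$E[e^{-1}(s-1\{U\le s\})(t-1\{U\le t\})],$$
as in [ADS].

In this case (B) allows $\sqrt n\,b_n$ to have any finite limit. A deterministic level $b_n=O(1/h_n)$, with $h_n$ as in Section 1, is also covered. Indeed, then $P(e<b_n)=O(h_n/n)=o(n^{-1/2})$, so (E) holds with $\hat e=e\vee b_n$ and $b=0$.

If $1\le\gamma<2$, Karamata's theorem gives $\Lambda(z)\sim P(e\le z)/(2-\gamma)$. Thus (6) tends to $\lambda^{\gamma-1}$. For $\gamma=1$, this identifies $\rho$ as the point mass at $0$, so $L(t)=-t$. For $1<\gamma<2$, it identifies
$$\rho(dx)=(2-\gamma)(\gamma-1)x^{\gamma-2}(1\wedge x^{-1})\,dx .$$
Also $h_nz_n\to k:=(2-\gamma)^{1/\gamma}$. Hence $\theta=\vartheta/k$ and $nr_n/h_n\to1/k$. By a change of variables, $L/k$ has exponent
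$$(\gamma-1)\int_0^\infty\Big\{x\Big(\exp\frac{\mathrm is}{x\vee\vartheta}-1\Big)-\mathrm is\Big\}x^{\gamma-2}\,dx.\tag{9}$$

Finally, the small-ball condition of [ADS] implies that $G_0$ has no atom at any $q(t)$. Hence (G) holds with $G(t)=G_0((-\infty,q(t)])$, and (9) yields their limit. ∎

### Proof of the Proposition

(a) The process $(\hat q-q)/r_n$ has no downward jumps, and the set of such paths is closed in $J_1$. Under the stated conditions, $Q$ has a downward jump with positive probability.

(b) The proof of (7) did not use (G). By (7) and the converse in Lemma 4, $Z_{n,N}(t)\Rightarrow Z(t)$ for each $t\in I$, where $Z$ is stochastically continuous.

The variable $Z_{n,N}(t)$ is infinitely divisible. On the negative half-line, its Lévy measure is the image of $x(x\vee1)\pi_n^t(dx)$ under $x\mapsto-(1-t)/x$. Weak convergence of infinitely divisible laws implies vague convergence of their Lévy measures away from zero [S, Theorem 8.7]. So $\pi_n^t$ converges vaguely on $(0,\infty)$ to a measure $\pi^t\le\rho$.

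We have $\pi_n^t\le\rho_n\Rightarrow\rho$ and $\rho(\{0,\infty\})=0$. Hence the total masses $G_{z_n}(t)$ converge to $G(t):=\pi^t((0,\infty))$. The same argument, applied to $Z(t_k)\Rightarrow Z(t)$ for $t_k\to t$, shows that $G$ is continuous. Since $1\le z_n/z_{n+1}\le1+1/n$, convergence along $z_n$ implies (G). ∎

## 5. Proof of Theorem 2

**(a)** Put $m=n/\ell$. The weights are bounded by $K_0=1/z_m=mr_m$. Their second moment is at most $\sigma^2=\Lambda(z_m)/z_m=mr_m^2$. The bias satisfies $\|E\tilde H-\mathrm{id}\|_\infty\le P(e\le z_m)\le r_m$.

Let $V=n\|\tilde H-E\tilde H\|_\infty$. By (4), $EV\le C\sqrt n\,\sigma\le Cnr_m$. Bousquet's inequality [B] gives, with probability at least $1-\exp(-\ell)$,
$$V\le2EV+\sqrt{2n\sigma^2\ell}+2K_0\ell\le C'nr_m .$$
Now apply (5).

**Two estimates for (b) and (c).** Under $P_v$, we have $F(y)=y+\bar v\,y(1-y)$, where $\bar v=Ev(e)$. The density lies in $[\frac12,\frac32]$, so $q_v(\tau)\ge2\tau/3$ and $1-q_v(\tau)\ge2(1-\tau)/3$. Implicit differentiation in $\bar v$ gives
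$$|q_w(\tau)-q_v(\tau)|\ge\tfrac14\tau(1-\tau)|\bar w-\bar v| .$$
Suppose $v,w\in\mathcal V$ and $w(e)-v(e)=a(1\wedge z/e)$ with $a>0$. The outcome $Y(1)$ is observed with probability $e$, and $e(1\wedge z/e)^2\le z(1\wedge z/e)$. Therefore, for the law of one observation,
$$\chi^2(P_w,P_v)\le\tfrac23E[e(w-v)^2]\le a^2z\Lambda(z),\qquad |q_w(\tau)-q_v(\tau)|\ge\tfrac a4\tau(1-\tau)\Lambda(z).\tag{10}$$

**(b)** Take $v=0$, $a=\frac12$ and $z=z_{n/\ell}$. The Kullback–Leibler divergence between the two samples is at most $\ell/4$. The quantiles differ by at least $\tau(1-\tau)r_{n/\ell}/8$. By the Bretagnolle–Huber inequality [T, Theorem 2.2], every test has maximal error probability at least $\frac14\exp(-\ell/4)$. This exceeds $\exp(-\ell)$ for $\ell\ge2$. Apply this to the test that picks the quantile closer to $\tilde q$.

**(c)** Suppose that $p_n(v):=P_v(|\tilde q_n-q_v(\tau)|>Kr_n)\to0$ for every $v\in\mathcal V$.

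Give $\mathcal V$ the supremum metric, in which it is complete. The sample law (in total variation) and $q_v(\tau)$ are continuous in $v$. So each $p_n$ is lower semicontinuous. The closed sets
$$\{v:p_n(v)\le\tfrac12\text{ for all }n\ge m\},\qquad m=1,2,\dots,$$
cover $\mathcal V$. By Baire's theorem, one of them has nonempty interior. It then contains a closed ball with center $v$ and radius $a>0$, where $\|v\|_\infty+a\le\frac12$.

By (3), choose $\lambda\ge1$ such that $\frac a4\tau(1-\tau)\Lambda(\lambda z_n)>2Kr_n$ for all large $n$. Put $w_n(e)=v(e)+a(1\wedge\lambda z_n/e)$, which lies in the ball. By (10), the sample likelihood ratio of $P_{w_n}$ to $P_v$ has second moment at most $\exp(a^2\lambda^2)$. By Cauchy–Schwarz,
$$P_{w_n}(|\tilde q_n-q_v(\tau)|>Kr_n)\le\{\exp(a^2\lambda^2)\,p_n(v)\}^{1/2}\to0 .$$
Since $|q_{w_n}(\tau)-q_v(\tau)|>2Kr_n$, it follows that $p_n(w_n)\to1$. This contradicts $p_n(w_n)\le\frac12$. ∎

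## 6. Proofs of Theorems 3 and 4

**Lemma 5.** Assume (Q), (G), (B) and $\Delta_n=o_P(R_n)$ in each arm considered. Then $\hat R/R_n\to1$, $\|\hat G-G\|_T\to0$ and $\|\hat s-q'\|_T\to0$ in probability.

*Proof.* For every $z$,
$$|(1\wedge z/\hat e)-(1\wedge z/e)|\le|e/\hat e-1|,\qquad 1\wedge z/e=\int_0^11\{e\le z/u\}\,du.\tag{11}$$
So replacing $\hat e$ by $e$ changes $\hat\Lambda$ by at most $\Delta_n$. With the true scores, $\hat\Lambda(z)$ has mean $\Lambda(z)$ and variance at most $\Lambda(z)/n$. Since $nR_n\to\infty$,
$$\hat\Lambda(z)=\Lambda(z)+o_P(R_n)\quad\text{for deterministic }z=z(n)\text{ with }\Lambda(z)=O(R_n).\tag{12}$$
By (11), (4) with $g=1$, and (1), we also have $\|\hat\Lambda-\Lambda\|_\infty=O_P(R_n)$.

The number $\hat r$ is the fixed point of the nonincreasing map $r\mapsto\hat\Lambda(1/(nr))$. For $\lambda>1$, we have $\Lambda(1/(n\lambda R_n))\le R_n$ in each arm. So (12) gives $\hat R<\lambda R_n$ with probability tending to one. For $\lambda<1$, we have $\Lambda(1/(n\lambda R_n))\ge R_n$ in the arm attaining $R_n$, which likewise gives $\hat R>\lambda R_n$. Thus $\hat R/R_n\to1$.

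Consequently $d/R_n^{1/2}\to1$, $\hat\varepsilon\le d\to0$, and $\Lambda(\hat\varepsilon)=d+O_P(R_n)$. We claim that, uniformly in $t\in[0,1]$,
$$\frac1n\sum_i\hat W_i\omega_i1\{U_i\le t\}=\Lambda(\hat\varepsilon)G_{\hat\varepsilon}(t)+O_P(R_n).$$
First, replacing $\hat W_i$ by $D_i/e_i$ costs $O_P(R_n)$, by Lemma 2. Next, replacing $\omega_i$ by $1\wedge\hat\varepsilon/e_i$ costs at most $\Delta_n$. Finally, Lemma 1 and the integral in (11) bound the sampling error by $O_P(r_n)$, uniformly over all values of $\hat\varepsilon$. This proves the claim.

Divide by the same expression at $t=1$. The ratio is $G_{\hat\varepsilon}(t)+O_P(R_n^{1/2})$, which tends to $G(t)$ for $t\in I$. Also $\max_i|\hat F(Y_i)-U_i|\le\|\hat F-F\|_\infty=o_P(1)$. Monotonicity and the continuity of $G$ now give $\|\hat G-G\|_T\to0$.

Lastly, Lemma 2 on a slightly larger interval shows that $\hat s$ is uniformly within $O_P(R_n/d)=o_P(1)$ of the difference quotient of $q$. That quotient tends to $q'$ uniformly on $T$. ∎

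The argument for $\hat R$ did not use (B). Hence, under (E), the data-driven level $b=\theta\hat z$ satisfies (B).

### Proof of Theorem 3

By Lemma 2, $(\bar W-1)/r_n=z_n(\sum_{i\le n}W_i-n)+o_P(1)$. The expected distance of the main term from $A_n(1)$ is at most
$$z_nE|N-n|\le1/(\sqrt n\,r_n).$$
This tends to zero by (1), since $E[1/e]=\infty$. So $(\bar W-1)/r_n\Rightarrow L(1)$ jointly with the convergence in Theorem 1(a). By Lemma 5, the limit of $(\hat q^{\,c}-q)/r_n$ is $Q-q'(\tau-G)L(1)=Q^c$.

The bridge $GL(1)-L(G)$ has mean zero. For $\theta>0$, the jumps of $L$ are bounded. The bridge then has variance $G(1-G)\operatorname{Var}L(1)$ and is uncorrelated with $L(1)$. The moment formulas follow. ∎

### Proof of Theorem 4

Every subsequence contains one of the kind in Theorem 1(b). So it suffices to work along such a subsequence.

*Step 1: an arm with $c_j>0$.* We have $S^*(\tau)/r_n=\tau A^*(1)-A^*(\tau)$, where
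$$A^*(t)=z_n\sum_i\sum_{k\le N_i}\frac{1\{U^*_{ik}\le t\}}{\hat e_i\vee b}-\frac{\hat G(t)}{r_n}.$$
Given the data, $A^*$ has independent increments. By the compound Poisson formula, it has the form in Lemma 3 with
$$\theta_n=b/z_n,\qquad \pi_n^t=\hat G(t)\hat\rho_n,\qquad \hat\rho_n(B)=z_n\sum_i(1\wedge z_n/\hat e_i)1\{\hat e_i/z_n\in B\}.$$
By (12) and (6),
$$\int\phi_\lambda\,d\hat\rho_n=\hat\Lambda(\lambda z_n)/r_n\to\int\phi_\lambda\,d\rho$$
in probability. Along a further subsequence, these convergences for rational $\lambda$, those in Lemma 5, and (B) all hold almost surely. Lemma 3 then gives $\hat sS^*/r_n\Rightarrow Q$ conditionally, almost surely.

*Step 2: an arm with $c_j=0$.* Let $E^*$ denote expectation given the data. Removing the truncation changes $S^*$ by at most $\hat\Lambda(b)$ in expected supremum norm. Without truncation, $S^*(\tau)=\tau J(1)-J(\tau)$, where
$$J(t)=\frac1n\sum_i\Big(\frac1{\hat e_i}\sum_{k\le N_i}1\{U^*_{ik}\le t\}-\hat G(t)\Big)$$
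is a sum of independent martingales. Bound the terms with $\hat e_i\le z$ in $L^1$, and the others by Doob's $L^2$ inequality. This gives
$$E^*\|S^*\|_\infty\le\hat\Lambda(b)+4\hat\Lambda(z)+4\sqrt{\hat\Lambda(z)/(nz)} .$$
Take $z=1/(nR_n)\le z_n$. By (12), (B) and $r_n=o(R_n)$, the right side is $o_P(R_n)$.

The two bootstrap arms are conditionally independent, so Steps 1 and 2 prove (a).

*Step 3: under (P), $M=\|c_1Q_1-c_0Q_0\|_T$ has no atoms.* One of the $c_j$ equals $1$. Assume it is $c_1$, and drop this subscript.

By (3) and (6), $\int\phi_\lambda\,d\rho\to\infty$ as $\lambda\to\infty$. Since $\phi_\lambda(x)\le x\vee1$, either $\rho(\{\infty\})>0$ or $\int_{(1,\infty)}x\,\rho(dx)=\infty$. Thus $L$ has a Gaussian part or an infinite Lévy measure. Hence $L(u)$ has no atoms for any $u>0$ [S, Theorem 27.4].

Since $G$ is continuous, $T$ is a finite union of intervals $[s,t]$ with $G(t)-G(s)<1$. On such an interval,
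$$\tau L(1)-L(G(\tau))=\tau\{L(1)-L(G(t))\}-(1-\tau)L(G(s))+V(\tau),$$
where $V$ depends only on the increments of $L$ over $[G(s),G(t)]$. The three terms are independent, and either $G(s)>0$ or $G(t)<1$. So on $[s,t]$,
$$c_1Q_1-c_0Q_0=\xi\,a+V',$$
where $a$ is a deterministic, continuous, strictly positive function, and $\xi$ is atomless and independent of the process $V'$.

Given $V'$, both the supremum and the infimum of $\xi a+V'$ over $[s,t]$ are strictly increasing in $\xi$. They therefore have no atoms. Finally, $M$ is the maximum of finitely many such suprema and negated infima, so it has no atoms.

*Step 4: coverage.* Let $[c_-,c_+]$ be the set of $(1-\alpha)$-quantiles of $M$. By (a), the distance from $\hat c/R_n$ to this set tends to zero in probability. By Theorem 1(b), $\|\hat\delta-\delta\|_T/R_n\Rightarrow M$. Hence every limit point of the coverage probability lies between $P(M<c_-)$ and $P(M\le c_+)$. Under (P), both equal $1-\alpha$ by Step 3. This proves (b).

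For (c), use $\hat R/R_n\to1$. The lower limit of the coverage of the enlarged band is at least $P(M<c_-+\eta/2)\ge1-\alpha$. ∎
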